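# A short proof of the order thresholding limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Akritas proved that the sum of the $k$ largest among $n$ independent $\chi^2_1$ variables is asymptotically normal, with explicit centering and scaling, whenever $k\to\infty$. They extended this to one-way analysis of variance with many groups. We give short elementary proofs of both theorems, with the same hypotheses and constants. The first follows from one application of Taylor's formula and Lyapunov's theorem, with no case distinction on $k$. The second rests on the fact that subtracting the sample mean changes the statistic by at most $4$ in $L^1$, for every $n$ and $k$.

## 1. The theorems and earlier work

Let $F$ and $f$ be the distribution function and density of $\chi^2_1$, and put
$$H(v)=F^{-1}(1-e^{-v}),\qquad v>0 .$$
For $1\le k\le n$ and $x\in\mathbb R^n$, let
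$$\tau(x)=\max_{|B|=k}\ \sum_{i\in B}x_i^2$$
be the sum of the $k$ largest squared coordinates. Define
$$
w_j=\sum_{l=j}^n\frac1l,\qquad
a_l=\frac1l\sum_{j=1}^{\min(l,k)}H'(w_j),\qquad
M=\sum_{j=1}^kH(w_j),\qquad
S^2=\sum_{l=1}^na_l^2. \tag{1}
$$
These are the constants of Kim and Akritas [KA], indexed from the largest observation downwards. In their notation, $w_j=\tilde\nu_{n+1-j,n}$, $a_l=\alpha_{n+1-l,n}(k)$, $M=n\mu_n(k)$ and $S=\sqrt n\,\sigma_n(k)$.

Throughout, $Z=(Z_1,\dots,Z_n)$ is standard normal in $\mathbb R^n$. Limits are taken as $n\to\infty$ with $k=k_n\le n$. The main theorem of [KA] is the following.

**Theorem 1** ([KA, Theorem 3.1]). *If $k\to\infty$, then*
$$\frac{\tau(Z)-M}{S}\ \xrightarrow{d}\ N(0,1).$$

For the extension to analysis of variance, fix $m\ge2$. Let $X_{ij}$, for $1\le i\le n$ and $1\le j\le m$, be independent $N(\theta,\sigma^2)$ variables. (Our $n$ and $m$ are called $a$ and $n$ in [KA].) Let $\widehat T$ be the sum of the $k$ largest of the $n$ numbers
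$$\frac{m(\bar X_{i\cdot}-\bar X_{\cdot\cdot})^2}{\mathrm{MSE}},\qquad\text{where}\quad
\mathrm{MSE}=\frac1{n(m-1)}\sum_{i,j}(X_{ij}-\bar X_{i\cdot})^2 .$$
For $0<r\le1$, put $\rho_r=\mu_r/\sigma_r$, where
$$\mu_r=\int_{1-r}^1F^{-1}(s)\,ds,\qquad
\sigma_r^2=\int_{1-r}^1\!\int_{1-r}^1(s\wedge t-st)\,dF^{-1}(s)\,dF^{-1}(t).$$
At $r=0$ the ratio in [KA] reads $0/0$. We set $\rho_0=0$, which is its limiting value by Lemma 3.

**Theorem 2** ([KA, Theorem 4.3]). *If $k\to\infty$ and $k/n\to r\in[0,1]$, then*
$$\frac{\widehat T-M}{S}\ \xrightarrow{d}\ N\Big(0,\ 1+\frac{2\rho_r^2}{m-1}\Big).$$

### Known proofs

**The original proof.** Kim and Akritas prove Theorem 1 by verifying the hypotheses of a theorem of Chernoff, Gastwirth and Johns [CGJ]. The verification uses four auxiliary lemmas proved in a supplement, simultaneous bands for all the order statistics, and the third derivative of $H$. It treats three ranges of $k$ separately. For Theorem 2 they repeat the analysis for noncentral $\chi^2$ variables and make it uniform in the noncentrality parameter. This takes ten more lemmas and three more appendices.

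**General theory of extreme sums.** With other normalizing constants, the asymptotic normality of $\tau(Z)$ is older. When $k/n$ tends to a limit in $(0,1)$, see Stigler [S] and Nagaraja [N]. When $k/n\to0$, it follows from Csörgő and Mason [CM], whose result Lo [L] extended to the whole Gumbel domain of attraction. These last two proofs use weighted approximations of the empirical process by Brownian bridges. Csörgő, Haeusler and Mason [CHM] give necessary and sufficient conditions for arbitrary distributions.

**Winsorization.** The most elementary earlier method I know replaces $\tau(Z)$ by $kq+\sum_i(Z_i^2-q)_+$, where $q=F^{-1}(1-k/n)$. See Gribkova and Helmers [GH] and [Gr, Lemma 2.1] for trimmed sums. See Ma, Feng and Wang [MFW] for this statistic, under dependence, with $k$ proportional to $n$. To reach Theorem 1 this way one needs:

- moment estimates above the moving level $q$;
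- a deviation estimate for the sample quantile;
- a comparison of the resulting integral constants with $M$ and $S$, valid over the whole range of $k$.

### What is new

The contribution is the proofs. We keep the linearization of [CGJ], but use neither their limit theorem nor any lemma of [KA]. Two inequalities, valid for all $1\le k\le n$, replace that work.

1. The linearization error has $L^1$ norm at most $\pi(1+\log k)$. The reason is that $H''$ is bounded on the whole half-line, so the order statistics never have to be localized. The constants $M$ and $S$ appear exactly and need no conversion.
2. Subtracting the sample mean from $Z$ changes $\tau(Z)$ by at most $4$ in $L^1$. This removes noncentral distributions from the proof of Theorem 2.

Section 2 is the entire proof of Theorem 1, and Section 3 deduces Theorem 2. The appendix, which neither proof needs, recovers the two intermediate theorems of [KA].

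Apart from textbook probability, we use only the following classical consequence of the lack of memory of the exponential law.

**Rényi's representation** [R]. *If $\xi_1,\dots,\xi_n$ are independent standard exponential variables and $W_j=\sum_{l=j}^n\xi_l/l$, then $(W_1,\dots,W_n)$ has the law of a standard exponential sample of size $n$ arranged in decreasing order.*

Combining this representation with hazard rates to get finite-sample bounds is also the approach of Boucheron and Thomas [BT] to concentration of order statistics. The bounds $H'\le2$ and $H''\ge0$ below are equivalent to Gordon's inequalities for Mills' ratio [Go]. We prove them directly.

## 2. Proof of Theorem 1

**Lemma 1.** *On $(0,\infty)$ we have $0<H'\le2$ and $0\le H''\le\pi$.*

*Proof.* Let $h=(1-F)/f$. Differentiating $1-F(H(v))=e^{-v}$ gives $H'=h\circ H$, and hence $H''=(hh')\circ H$. Since $f(y)$ is proportional to $y^{-1/2}e^{-y/2}$,
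$$h(y)=\int_0^\infty\frac{f(y+u)}{f(y)}\,du=\int_0^\infty\sqrt{\frac y{y+u}}\;e^{-u/2}\,du. \tag{2}$$
So $h$ is increasing and $0<h\le2$. The same formula shows that $h(y)/\sqrt y$ is decreasing and at most $\int_0^\infty u^{-1/2}e^{-u/2}du=\sqrt{2\pi}$. That it decreases means $h'\le h/(2y)$. Therefore $0\le hh'\le h^2/(2y)\le\pi$. ∎

*Proof of Theorem 1.* The increasing map $H$ carries the standard exponential law to $\chi_1^2$. So $\tau(Z)$ has the law of $T=\sum_{j=1}^kH(W_j)$, where
$$\mathbb EW_j=w_j,\qquad \operatorname{Var}W_j=\sum_{l=j}^n\frac1{l^2}\le\frac2j .$$
By Taylor's formula and Lemma 1, $T=M+L+R$ with
$$L=\sum_{j=1}^kH'(w_j)(W_j-w_j)=\sum_{l=1}^na_l(\xi_l-1),\qquad
0\le R\le\frac\pi2\sum_{j=1}^k(W_j-w_j)^2 .$$
Thus $\operatorname{Var}L=S^2$, and
$$\mathbb E|R|\le\pi\sum_{j=1}^k\frac1j\le\pi(1+\log k). \tag{3}$$

Let $c=H'(1/2)>0$. For $j\le\lceil k/2\rceil$ we have $w_j\ge(n-j+1)/n\ge1/2$. Since $H'$ is increasing, $a_l\ge c$ for all $l\le\lceil k/2\rceil$. Hence
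$$S^2\ge c^2k/2. \tag{4}$$

By (3) and (4), $R/S\to0$ in $L^1$. Since $0\le a_l\le2$, we also have $S^{-3}\sum_la_l^3\le2/S\to0$. Lyapunov's central limit theorem gives $L/S\xrightarrow{d}N(0,1)$, and the theorem follows. ∎

## 3. Proof of Theorem 2

Write $\bar Z=n^{-1}\sum_iZ_i$ and $\widehat Z=Z-\bar Z\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

**Lemma 2.** *For all $1\le k\le n$, we have $\mathbb E|\tau(\widehat Z)-\tau(Z)|\le4$.*

*Proof.* Let $D=\tau(\widehat Z)-\tau(Z)$. The function $\tau$ is a maximum of convex functions, so it is convex. Also $\mathbb E[Z\mid\widehat Z]=\widehat Z$, because $\bar Z$ is centered and independent of $\widehat Z$. Jensen's inequality gives $\mathbb ED\le0$.

Let $B$ be the set of indices of the $k$ largest $|Z_i|$, and put $U=\sum_{i\in B}Z_i$. Then
$$D\ge\sum_{i\in B}(Z_i-\bar Z)^2-\sum_{i\in B}Z_i^2\ge-2\bar ZU .$$
Given $|Z_1|,\dots,|Z_n|$, the set $B$ is fixed and the signs of the $Z_i$ are independent and symmetric. Hence $\mathbb EU^2=\mathbb E\sum_{i\in B}Z_i^2\le n$. As $\mathbb E\bar Z^2=1/n$, the Cauchy–Schwarz inequality shows that the negative part of $D$ satisfies $\mathbb ED^-\le2\,\mathbb E|\bar ZU|\le2$. Therefore $\mathbb E|D|=\mathbb ED+2\,\mathbb ED^-\le4$. ∎

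The next lemma identifies the limiting variance by Riemann sums.

**Lemma 3.** *If $k/n\to r\in[0,1]$, then $M/(S\sqrt n)\to\rho_r$. Moreover, $\rho_r\to0$ as $r\downarrow0$.*

*Proof.* Put $p=k/n$, and $j(u)=\lceil nu\rceil$ for $0<u<1$. Then $w_{j(u)}\to-\log u$. Also $H(w_{j(u)})\le2w_{j(u)}\le2(1-\log u)$, by Lemma 1 and $H(0+)=0$. Dominated convergence gives
$$\frac Mn=\int_0^pH(w_{j(u)})\,du\ \longrightarrow\ \int_0^rF^{-1}(1-u)\,du=\mu_r .$$

Next,
$$K_n(u,v):=n\operatorname{Cov}(W_{j(u)},W_{j(v)})=n\sum_{l=j(u\vee v)}^n\frac1{l^2}\ \longrightarrow\ \frac1{u\vee v}-1=\frac{u\wedge v-uv}{uv}.$$
The kernel $K_n$ is at most $2/(u\vee v)$, which is integrable on $(0,1)^2$. Since $S^2=\operatorname{Var}L$ and $H'$ is bounded, dominated convergence gives
$$
\begin{aligned}
\frac{S^2}n&=\int_0^p\!\!\int_0^pK_n(u,v)\,H'(w_{j(u)})H'(w_{j(v)})\,du\,dv\\
&\longrightarrow\int_0^r\!\!\int_0^r(u\wedge v-uv)\,\frac{H'(-\log u)}u\,\frac{H'(-\log v)}v\,du\,dv=\sigma_r^2 .
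\end{aligned}
$$
The last equality is the substitution $s=1-u$, $t=1-v$, together with $(F^{-1})'(1-u)=H'(-\log u)/u$. For $r>0$ we have $\sigma_r>0$, so this case is proved.

Finally, the bound on $H(w_{j(u)})$ gives $M/n\le2p(2-\log p)$. By (4),
$$\frac M{S\sqrt n}\le\frac{\sqrt{8p}\,(2-\log p)}c .$$
The right side tends to $0$ with $p$, which settles $r=0$. Letting $p\to r>0$ gives the same bound for $\rho_r$ with $r$ in place of $p$. This proves the last assertion. ∎

*Proof of Theorem 2.* Take $Z_i=\sqrt m(\bar X_{i\cdot}-\theta)/\sigma$ and $V=\mathrm{MSE}/\sigma^2$. Then $Z$ is standard normal, $V$ is independent of $Z$, and $n(m-1)V\sim\chi^2_{n(m-1)}$. Since $\widehat T=\tau(\widehat Z)/V$,
$$\frac{\widehat T-M}S=\frac1V\left[\frac{\tau(\widehat Z)-M}S-\frac M{S\sqrt n}\,\sqrt n\,(V-1)\right].$$
The first term in the brackets tends in law to $N(0,1)$, by Theorem 1, Lemma 2 and (4). The second is independent of the first. It tends in law to $N(0,2\rho_r^2/(m-1))$, by Lemma 3 and the central limit theorem. As $V\to1$ in probability, Slutsky's theorem completes the proof. ∎

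## Appendix. The intermediate theorems of Kim and Akritas

On the way to Theorem 2, Kim and Akritas prove two statements with noncentral normalizing constants. We derive them for completeness. Define $f_\delta,h_\delta,H_\delta,M_\delta,S_\delta$ as above, with the law of $(Z_1+\delta)^2$ in place of $\chi_1^2$.

**Proposition** ([KA, Theorems 4.1 and 4.2]). *Let $k\to\infty$. If $\delta=t/\sqrt n$ with $t$ fixed, or if $\delta=-\bar Z$, then*
$$\frac{\tau(Z+\delta\mathbf 1)-M_\delta}{S_\delta}\ \xrightarrow{d}\ N(0,1).$$

*Proof.* First let $\delta$ be any number with $\delta^2<1$, and put $\lambda=1/(1-\delta^2)$. We have $f_\delta(y)=f(y)e^{-\delta^2/2}\cosh(\delta\sqrt y)$. The derivative of $\log\cosh(\delta\sqrt y)$ in $y$ lies in $[0,\delta^2/2]$. So for $u\ge0$,
$$\frac{f(y+u)}{f(y)}\le\frac{f_\delta(y+u)}{f_\delta(y)}\le e^{\delta^2u/2}\,\frac{f(y+u)}{f(y)} .$$
Integrating in $u$ as in (2) gives $h(y)\le h_\delta(y)\le\lambda h(y/\lambda)$. Since $H_\delta^{-1}(y)=\int_0^ydx/h_\delta(x)$, we get $H^{-1}(y/\lambda)\le H_\delta^{-1}(y)\le H^{-1}(y)$. Equivalently, $H\le H_\delta\le\lambda H$. As $h$ is increasing,
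$$H'=h(H)\le h_\delta(H_\delta)=H_\delta'\le\lambda h(H_\delta/\lambda)\le\lambda H' .$$
By (1), $M\le M_\delta\le\lambda M$ and $S\le S_\delta\le\lambda S$. Also $M\le\mathbb ET\le n$, because $R\ge0$.

For both choices of $\delta$ in the statement, $n\delta^2=O_P(1)$. So $\delta^2<1$ with probability tending to one, $M_\delta-M=O_P(1)$, and $S_\delta/S\to1$ in probability. By (4), we may therefore replace $M_\delta,S_\delta$ by $M,S$.

For $\delta=-\bar Z$, the claim now follows from Theorem 1 and Lemma 2. For $\delta=t/\sqrt n$, the variable $\tau(Z+\delta\mathbf 1)$ has the law of $\sum_{j\le k}H_\delta(W_j)$. This sum lies between $T$ and $\lambda T$, and $(\lambda-1)\mathbb ET=O(1)$. So the claim again follows from Theorem 1. ∎

## References

[BT] S. Boucheron and M. Thomas, Concentration inequalities for order statistics, *Electron. Commun. Probab.* 17 (2012); arXiv:1207.7209.

[CGJ] H. Chernoff, J. L. Gastwirth and M. V. Johns, Asymptotic distribution of linear combinations of functions of order statistics with applications to estimation, *Ann. Math. Statist.* 38 (1967), 52–72.

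[CHM] S. Csörgő, E. Haeusler and D. M. Mason, The asymptotic distribution of extreme sums, *Ann. Probab.* 19 (1991), 783–811.

[CM] S. Csörgő and D. M. Mason, Central limit theorems for sums of extreme values, *Math. Proc. Cambridge Philos. Soc.* 98 (1985), 547–558.

[Go] R. D. Gordon, Values of Mills' ratio of area to bounding ordinate and of the normal probability integral for large values of the argument, *Ann. Math. Statist.* 12 (1941), 364–366.

[Gr] N. V. Gribkova, Cramér type moderate deviations for intermediate trimmed means, arXiv:1608.02246.

[GH] N. V. Gribkova and R. Helmers, Second order approximations for slightly trimmed sums, arXiv:1104.3347.

[KA] M. H. Kim and M. G. Akritas, Order thresholding, *Ann. Statist.* 38 (2010), 2314–2350; arXiv:1010.4123.

[L] G. S. Lo, A note on the asymptotic normality of sums of extreme values, *J. Statist. Plann. Inference* 22 (1989), 127–136; arXiv:1607.04848.

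[MFW] H. Ma, L. Feng and Z. Wang, Adaptive L-statistics for high dimensional test problem, arXiv:2410.14308.

[N] H. N. Nagaraja, Some nondegenerate limit laws for the selection differential, *Ann. Statist.* 10 (1982), 1306–1310.

[R] A. Rényi, On the theory of order statistics, *Acta Math. Acad. Sci. Hungar.* 4 (1953), 191–231.

[S] S. M. Stigler, The asymptotic distribution of the trimmed mean, *Ann. Statist.* 1 (1973), 472–477.
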